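\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the genericity of Fr\'echet smooth spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of O.~Kurka says that a separable Banach space is isometrically universal as soon as it contains isometric copies of all separable reflexive Fr\'echet smooth spaces, or of all separable spaces with Fr\'echet smooth dual. We give a short proof which uses one renorming and a diagonal argument.
\end{abstract}
\maketitle

\section{Introduction}

No space with separable dual contains isomorphic copies of all separable reflexive spaces, as W.~Szlenk \cite{szlenk} showed. J.~Bourgain \cite{bourgain} went further: a separable space containing all these copies contains an isomorphic copy of $C([0,1])$. B.~Bossard \cite{bossard} derived this from a construction which assigns a Banach space to every tree, and his method has become the usual one for such questions.

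In the isometric setting, G.~Godefroy and N.~J.~Kalton \cite{godkal} proved the analogue of Bourgain's theorem for the class of strictly convex spaces. O.~Kurka \cite[Theorem~5.4]{kurka} proved it for two much smaller classes, the reflexive Fr\'echet smooth spaces and the spaces with Fr\'echet smooth dual. His later papers \cite{kurkaamal, kurkanon} contain other isometric constructions, which preserve reflexivity or strict convexity, but we know of no other proof for the two smooth classes. The purpose of this note is to give one (Theorem~\ref{thmmain}).

The tree space of \cite{kurka} carries a prescribed norm on every branch. This norm is prepared by an infinite sequence of renormings, and the branches are glued by a generalized $\ell^2$-sum. Long estimates then show that the sum preserves Fr\'echet smoothness of the dual. We need none of these steps, because the norm does not have to be prescribed exactly: errors which are summable along a branch disappear in the limit. We use this freedom to define two explicit norms $q$ and $p$ on a standard reflexive tree space, such that $q(x)<p(x)$ for $x\neq0$ and \emph{every} norm between them serves our purpose (Proposition~\ref{proptree}). The ratio $p/q$ need not be bounded away from $1$, so density of smooth norms is not enough. However, the pointwise inequality already allows us to insert a locally uniformly rotund norm and, by duality, a Fr\'echet smooth one (Proposition~\ref{propins}). Finally, a diagonal argument takes the place of the Effros-Borel structure and analytic sets. We do not reprove the Borel reductions of \cite[Corollary~5.2]{kurka}, which the theorem no longer needs.

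Several ingredients come from earlier work. The tree of finite pieces of an embedding goes back to \cite{bourgain}, and our diagonal argument is a direct form of the boundedness argument used there. The norm (\ref{baire}) and Claim~\ref{clrefl} are Bossard's $\ell^2$-tree sum \cite{bossard} with finite-dimensional coordinates. Spreading a vector over infinitely many coordinates is an idea used in \cite{pelczynski} and \cite{godkal}, and the weights in our norm $p$ are modelled on \cite[Claim~4.4]{kurka}. A supremum over branches is shown to be attained, as in Claim~\ref{clstrict}, in \cite[p.~186]{godkal}. The closest precursor of Lemma~\ref{lemins} that we know is in \cite[Section~5]{kurkanon}, where a norm placed between two given norms is strictly convex wherever they differ.

\section*{Notions and notation}

All spaces are real, and all isometries are linear. For a norm $N$, we write $N^*$ for the dual norm and put
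$$ Q_N(x,y)=2N(x)^2+2N(y)^2-N(x+y)^2 . $$
By the triangle inequality,
\begin{equation}\label{quad}
Q_N(x,y)\geq \big(N(x)-N(y)\big)^2\geq0 .
\end{equation}
The norm is \emph{locally uniformly rotund (LUR)} if $Q_N(x,x_j)\to0$ implies $x_j\to x$. It is \emph{Fr\'echet smooth} if it is Fr\'echet differentiable at every $x \neq 0$. Apart from basic properties of reflexive spaces, we use three classical facts.
\begin{itemize}
\item[(F1)] Every separable Banach space has an equivalent LUR norm (Kadec; see \cite[Theorem~II.2.6]{dgz}).
\item[(F2)] If $N^*$ is LUR, then $N$ is Fr\'echet smooth (Lovaglia; see \cite[Proposition~II.1.5]{dgz}).
\item[(F3)] Every separable Banach space embeds isometrically into $C([0,1])$ (Banach and Mazur).
\end{itemize}

For $n\geq0$ and $f\in C([0,1])$, let $P_nf$ be the piecewise linear interpolant of $f$ at the points $k2^{-n}$, $0\leq k\leq 2^n$. Then $P_n$ is a projection of norm one onto a finite-dimensional space $Z_n$. The spaces $Z_n$ increase and their union is dense in $C([0,1])$. We put
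$$ \varepsilon_n=2^{-n-1},\qquad n\geq0 . $$

For finite sequences $\eta$ and $\nu$, we denote by $|\eta|$ the length of $\eta$, and we write $\eta\subset\nu$ if $\nu$ begins with $\eta$. In that case $[\eta,\nu]=\{\sigma:\eta\subset\sigma\subset\nu\}$ is called a \emph{segment}, and $\nu$ is called a \emph{child} of $\eta$ if $|\nu|=|\eta|+1$. A \emph{tree} is a non-empty set $T$ of finite sequences from a countable set such that $[\emptyset,\nu]\subset T$ whenever $\nu\in T$. An \emph{infinite branch} of $T$ is an infinite sequence whose finite beginnings all belong to $T$. A tree without an infinite branch is \emph{well-founded}.

\section{Insertion of norms}

This section contains everything we need about rotundity and smoothness. For two norms $q$ and $p$, the notation $q<p$ means that $q(x)<p(x)$ for every $x\neq0$.

\begin{lemma}\label{lemins}
If $q<p$ are equivalent norms on a separable Banach space, then there is an LUR norm $N$ with $q\leq N\leq p$.
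\end{lemma}

\begin{proof}
By (F1) and scaling, there is an equivalent LUR norm $r\leq p$. Define norms $M_k$, $N_k$, $k\geq1$, and $N$ by
$$ M_k^2=\Big(1-\frac1k\Big)p^2+\frac1k\,r^2,\qquad N_k=\max\{q,M_k\},\qquad N^2=\sum_{k=1}^\infty2^{-k}N_k^2 . $$
We have $M_k\leq p$, and so $q\leq N\leq p$. Moreover, $M_k\to p$ pointwise, and each $M_k$ is LUR because $Q_{M_k}\geq Q_r/k$.

Suppose that $Q_N(x,x_j)\to0$. If $x=0$, then $x_j\to0$ by (\ref{quad}). Otherwise $q(x)<p(x)$, and we can fix $k$ with
$$ q(x)<M_k(x)=N_k(x)=:a . $$
Since $0\leq Q_{N_k}\leq2^kQ_N$, we have $Q_{N_k}(x,x_j)\to0$. By (\ref{quad}), $N_k(x_j)\to a$, and hence $N_k(x+x_j)\to2a$. On the other hand,
$$ q(x+x_j)\leq q(x)+N_k(x_j)\to q(x)+a<2a . $$
Therefore $M_k(x+x_j)=N_k(x+x_j)$ for all large $j$. As $M_k\leq N_k$, we obtain for these $j$ that
$$ 0\leq Q_{M_k}(x,x_j)\leq Q_{N_k}(x,x_j)\to0 . $$
Since $M_k$ is LUR, $x_j\to x$.
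\end{proof}

\begin{proposition}\label{propins}
Let $q<p$ be equivalent norms on a separable reflexive space $E$.

{\rm (A)} There is a norm $N$ with $q\leq N\leq p$ such that $N^*$ is Fr\'echet smooth.

{\rm (B)} There is a Fr\'echet smooth norm $N$ with $q\leq N\leq p$.
\end{proposition}

\begin{proof}
(A) Take $N$ from Lemma~\ref{lemins}. By reflexivity, $N^{**}=N$ is LUR, and (F2) applies to $N^*$.

(B) Let $0\neq x^*\in E^*$. By reflexivity, $x^*(x)=p^*(x^*)$ for some $x$ with $p(x)=1$, and so
$$ q^*(x^*)\geq\frac{x^*(x)}{q(x)}>p^*(x^*) . $$
Thus $p^*<q^*$ on the separable space $E^*$. Lemma~\ref{lemins} gives an LUR norm $M$ with $p^*\leq M\leq q^*$. The norm $N=M^*$ on $E^{**}=E$ satisfies $q\leq N\leq p$ and $N^*=M$. It is Fr\'echet smooth by (F2).
\end{proof}

\section{Construction of a tree space}

In this section, we place an almost isometric copy of $Z_{|\eta|}$ at every node $\eta$ of a well-founded tree, leaving room for Proposition~\ref{propins}.

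\begin{proposition}\label{proptree}
For every well-founded tree $T$, there are a separable reflexive space $E$, equivalent norms $q<p$ on $E$ and linear maps $U_\eta:Z_{|\eta|}\to E$, $\eta\in T$, such that, for every $\eta\in T$ of length $n$ and every $f\in Z_n$,

{\rm (a)} $(1-\varepsilon_n)\Vert f\Vert\leq q(U_\eta f)\leq p(U_\eta f)\leq\Vert f\Vert$,

{\rm (b)} $p(U_\nu f-U_\eta f)\leq\varepsilon_n\Vert f\Vert$ whenever $\nu\in T$ is a child of $\eta$.
\end{proposition}

Let $E_{00}$ be the space of finitely supported functions $x$ on $T$ with $x(\sigma)\in Z_{|\sigma|}$ for all $\sigma \in T$. Call a finite family of segments $I_i=[\eta_i,\nu_i]\subset T$ \emph{admissible} if the nodes $\eta_i$ are pairwise incomparable. Such segments are pairwise disjoint. We define $E$ as the completion of $E_{00}$ under the norm
\begin{equation}\label{baire}
\Vert x\Vert_E=\sup\Big\{\Big(\sum_i\Big\Vert\sum_{\sigma\in I_i}x(\sigma)\Big\Vert^2\Big)^{1/2}:(I_i)\textrm{ is admissible}\Big\} .
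\end{equation}
The space $E$ is separable. For $\eta\in T$, the formula
$$ S_\eta x=\sum_{\sigma\subset\eta}x(\sigma),\qquad x\in E_{00}, $$
defines an operator $S_\eta:E\to C([0,1])$ of norm at most $1$. For $x\in E$, we put
$$ q(x)=\max\Big\{\frac14\Vert x\Vert_E,\ \sup_{\eta\in T}\Vert S_\eta x\Vert\Big\},\qquad
p(x)=\max\Big\{\frac12\Vert x\Vert_E,\ \sup_{\eta\in T}\frac{\Vert S_\eta x\Vert}{1-\varepsilon_{|\eta|}}\Big\} . $$
These are norms with $\frac14\Vert\cdot\Vert_E\leq q\leq p\leq2\Vert\cdot\Vert_E$.

\begin{claim}\label{clrefl}
The space $E$ is reflexive.
\end{claim}

\begin{proof}
Let $E_\eta$ be the closure of the set of all $x\in E_{00}$ supported by the cone $T_\eta=\{\sigma\in T:\eta\subset\sigma\}$. If $\nu$ runs over the children of $\eta$ in $T$ and $x_\nu\in E_{00}$ is supported by $T_\nu$, with only finitely many $x_\nu$ non-zero, then
$$ \Big\Vert\sum_\nu x_\nu\Big\Vert_E^2=\sum_\nu\Vert x_\nu\Vert_E^2 . $$
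Indeed, a segment meets at most one of the cones $T_\nu$. Replacing segments by their non-empty intersections with these cones preserves admissibility, and a finite union of admissible families lying in different cones is admissible.

Consequently, $E_\eta$ is the sum of a finite-dimensional space (the functions supported by $\{\eta\}$) and an isometric copy of the $\ell^2$-sum of the spaces $E_\nu$. So, if $E_\eta$ is not reflexive, then $E_\nu$ is not reflexive for some child $\nu \in T$ of $\eta$. If $E=E_\emptyset$ were not reflexive, this would produce an infinite branch of $T$.
\end{proof}

\begin{claim}\label{clstrict}
We have $q<p$.
\end{claim}

\begin{proof}
Let $0\neq x\in E$. Choose $\eta_j\in T$ with $\Vert S_{\eta_j}x\Vert\to\sup_\eta\Vert S_\eta x\Vert$. As $T$ is countable, we may assume that the indicator functions of the segments $[\emptyset,\eta_j]$ converge pointwise to the indicator function of a set $C\subset T$. This set is a tree in which any two nodes are comparable. Since $T$ is well-founded, $C=[\emptyset,\nu]$ for some $\nu\in T$. For each $y\in E_{00}$, we have $S_{\eta_j}y=S_\nu y$ for all large $j$. As $E_{00}$ is dense and $\Vert S_{\eta_j}\Vert\leq1$, it follows that $S_{\eta_j}x\to S_\nu x$. Hence
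$$ \sup_{\eta\in T}\Vert S_\eta x\Vert=\Vert S_\nu x\Vert\leq(1-\varepsilon_{|\nu|})\,p(x)<p(x) . $$
Clearly, $\frac14\Vert x\Vert_E<p(x)$ as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proptree}]
It remains to define the maps $U_\eta$. Put $A_m=(1-\varepsilon_m)P_m$ for $m\geq0$ and $A_{-1}=0$. For $\eta\in T$ of length $n$ and $f\in Z_n$, define $U_\eta f\in E_{00}$ by
$$ (U_\eta f)(\sigma)=\begin{cases}A_{|\sigma|}f-A_{|\sigma|-1}f&\textrm{if }\sigma\subset\eta,\\ 0&\textrm{otherwise.}\end{cases} $$

(a) At most one segment of an admissible family meets $[\emptyset,\eta]$, and the sum of $U_\eta f$ over this segment telescopes to a difference $A_mf-A_lf$. Thus $\Vert U_\eta f\Vert_E\leq2\Vert f\Vert$. Further, for $\sigma\in T$, we have $S_\sigma U_\eta f=A_mf$, where $m\leq|\sigma|$ is the length of the longest common beginning of $\sigma$ and $\eta$. Hence
$$ \Vert S_\sigma U_\eta f\Vert\leq(1-\varepsilon_m)\Vert f\Vert\leq(1-\varepsilon_{|\sigma|})\Vert f\Vert , $$
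and so $p(U_\eta f)\leq\Vert f\Vert$. The lower estimate follows from $S_\eta U_\eta f=A_nf=(1-\varepsilon_n)f$.

(b) The function $U_\nu f-U_\eta f$ is supported by the single node $\nu$, where its value is $A_{n+1}f-A_nf=\frac12\varepsilon_nf$. Its norm in $E$ is therefore $\frac12\varepsilon_n\Vert f\Vert$, and we use $p\leq2\Vert\cdot\Vert_E$.
\end{proof}

\section{Conclusion}

\begin{theorem}[Kurka]\label{thmmain}
Suppose that a separable Banach space $X$ contains isometric copies of all members of one of the following classes:

{\rm (A)} the separable Banach spaces whose dual is Fr\'echet smooth,

{\rm (B)} the separable reflexive Fr\'echet smooth Banach spaces.

\noindent Then every separable Banach space embeds isometrically into $X$.
\end{theorem}

\begin{proof}
Since $Z_i$ is finite-dimensional and $X$ is separable, the space of operators from $Z_i$ to $X$ has a countable norm-dense subset $\mathcal D_i$. Let $T$ be the tree of all finite sequences $(V_0,\dots,V_{n-1})$, $n\geq0$, such that $V_i\in\mathcal D_i$ and
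\begin{align}
\big|\Vert V_if\Vert-\Vert f\Vert\big|&\leq2\varepsilon_i\Vert f\Vert, && f\in Z_i,\ 0\leq i<n, \label{almost}\\
\Vert V_if-V_{i-1}f\Vert&\leq3\varepsilon_{i-1}\Vert f\Vert, && f\in Z_{i-1},\ 1\leq i<n. \label{cauchy}
\end{align}

It is enough to show that $T$ has an infinite branch $(V_0,V_1,\dots)$. Indeed, the limit $Vf=\lim_iV_if$ then exists for every $f\in\bigcup_nZ_n$ by (\ref{cauchy}), and $\Vert Vf\Vert=\Vert f\Vert$ by (\ref{almost}). So $V$ extends to an isometric embedding of $C([0,1])$ into $X$, and (F3) applies.

Assume that $T$ is well-founded. Apply Proposition~\ref{proptree} to this very tree to get $E$, $q$, $p$ and $U_\eta$. Proposition~\ref{propins} provides a norm $N$ with $q\leq N\leq p$ such that $(E,N)$ belongs to the class in question. Hence there is an isometric embedding $J:(E,N)\to X$.

We choose recursively $V_n\in\mathcal D_n$ so that every $\eta_n=(V_0,\dots,V_{n-1})$ belongs to $T$ and
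\begin{equation}\label{diag}
\Vert V_n-JU_{\eta_n}\Vert\leq\varepsilon_n .
\end{equation}
We start with $\eta_0=\emptyset$. Once $\eta_n\in T$ is known, the operator $JU_{\eta_n}:Z_n\to X$ is defined, and we pick $V_n\in\mathcal D_n$ satisfying (\ref{diag}). We must check that $\eta_{n+1}\in T$. By Proposition~\ref{proptree}(a),
$$ (1-\varepsilon_n)\Vert f\Vert\leq\Vert JU_{\eta_n}f\Vert\leq\Vert f\Vert,\qquad f\in Z_n, $$
which together with (\ref{diag}) gives (\ref{almost}) for $i=n$. If $n\geq1$ and $f\in Z_{n-1}$, then (\ref{diag}) and Proposition~\ref{proptree}(b) give
$$ \Vert V_nf-V_{n-1}f\Vert\leq\varepsilon_n\Vert f\Vert+p(U_{\eta_n}f-U_{\eta_{n-1}}f)+\varepsilon_{n-1}\Vert f\Vert\leq3\varepsilon_{n-1}\Vert f\Vert , $$
which is (\ref{cauchy}) for $i=n$. Thus $\eta_{n+1}\in T$, and the recursion continues. It yields an infinite branch of $T$, contrary to our assumption.
\end{proof}

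\begin{remark}
The norm $N$ used above is LUR in case (A) and has an LUR dual norm in case (B). So the theorem remains true if the two classes are reduced to the separable reflexive LUR spaces and to the separable reflexive spaces with LUR dual.
\end{remark}

\end{document}
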